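\documentclass[12pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[subsection]{}
\newenvironment{pf}{\proof[\proofname]}{\endproof}

\newcommand{\cO}{\mathcal O}
\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Mb}{\overline M}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\ket}{\mathrm{k\acute et}}
\newcommand{\isoto}{\overset{\cong}\to}

\begin{document}

\title{Base change for spaces of ratios\\ and invariance of cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kato, Nakayama, and Usui that an fs log scheme and its ratio space have the same Zariski, \'etale, and Kummer \'etale cohomologies. The proof needs no assumption on the dimension or on the characteristic.
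\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{MSC2020: Primary 14A21; Secondary 14F20}
\footnote[0]{Keywords: fs log scheme, ratio space, base change, \'etale cohomology}

\section*{Contents}

\noindent \S\ref{s:intro}. Introduction

\noindent \S\ref{s:def}. Ratio spaces and their sites

\noindent \S\ref{s:mon}. Ratios on a monoid and its faces

\noindent \S\ref{s:bc}. Base change for the Zariski topology

\noindent \S\ref{s:inv}. Invariance of cohomologies

\noindent References

\section{Introduction}\label{s:intro}

The ratio space $\pi:S_{[:]}\to S$ originates in the Hodge theory of Kato, Nakayama, and Usui (\cite{KNU4}). For a log analytic space $S$, they showed that $\pi$ preserves cohomology by applying the proper base change theorem (\cite{KNUcon} Section 2). In \cite{KNU}, with a view to Shimura varieties (\cite{FKKN}), they defined $S_{[:]}$ for an fs log scheme and proved the corresponding invariance theorem (\cite{KNU} Theorem 2.8).

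For schemes, the topological proper base change theorem does not apply, because $\pi$ is not separated. For instance, if $S$ is the affine plane with its toric log structure, all non-empty open sets of $S_{[:]}$ contain the generic point, while the fiber over the origin is $[0,\infty]$. The proof in \cite{KNU} instead resolves a sheaf along a closed covering of $S_{[:]}$ and proceeds by induction on the rank of the log structure. Its \'etale case needs a theorem on products with manifolds, proved by induction on $\dim S$, and its Kummer \'etale case needs a further descent argument. Accordingly, both cases assume that $S$ is locally of finite dimension, and the latter also assumes that the locus of non-trivial log structure is locally of equal characteristic.

We show that base change to a fiber nevertheless holds for $\pi$, and for all sheaves on $S_{[:]}$. It suffices to check this for a Godement sheaf coming from a single log stratum, and the restriction of such a sheaf to a fiber can be written down (Lemma \ref{l:key}). This one computation, made in the Zariski topology, gives all three cases of the theorem and removes the two assumptions.

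Section \ref{s:def} recalls the definitions and states the theorem. Section \ref{s:mon} shows that the fibers of $\pi$ are acyclic. This is known (\cite{KNUcon} Section 2), but we include a short proof which uses neither homotopies on the ratio space nor its manifold structure. Section \ref{s:bc} proves base change, and Section \ref{s:inv} deduces the theorem. Apart from the foundations of the sites, we use only the two textbook facts in \ref{facts}.

Some ingredients are borrowed. The arguments of Section \ref{s:mon} come from the description of ratios by flags of faces in \cite{KNU4} 4.1.6. The set $R(P,Q)$ there is a fiber of the set $C(\mathfrak p)$ of \cite{KNU} 4.6, whose product decomposition is in \cite{KNU} 4.7. For the stratum where the log structure is trivial, the description of neighborhoods in Lemma \ref{l:key} is the one used for \cite{KNU} Lemma 4.4. Testing base change on special sheaves in which all others embed is an old device, familiar from \cite{SGA4} Expos\'e XII.

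\bigskip

\noindent Convention. Sheaves are sheaves of abelian groups, and compact spaces are Hausdorff. Monoids are written multiplicatively, and $\Mb_S=M_S/\cO_S^\times$. An fs log scheme is called {\it Zariski} if its log structure comes from the Zariski site. A compact space $K$ is called {\it acyclic} if $A\isoto R\Gamma(K,A)$ for every abelian group $A$.

\section{Ratio spaces and their sites}\label{s:def}

The definitions in this section are those of \cite{KNU} Section 2.

\begin{para}\label{ratio}
A {\it ratio} on a sharp fs monoid $P$ is a map $r:(P\times P)\smallsetminus\{(1,1)\}\to[0,\infty]$ for which the following hold whenever the terms are defined.

\medskip

(i) $r(g,f)=r(f,g)^{-1}$.

(ii) $r(f,g)r(g,h)=r(f,h)$, unless $\{r(f,g),r(g,h)\}=\{0,\infty\}$.

(iii) $r(fg,h)=r(f,h)+r(g,h)$.

\medskip

Let $R(P)$ be the set of ratios, with the topology of pointwise convergence. The three conditions are closed, so $R(P)$ is compact. It is a point if $P=\{1\}$. For $f\ne1$, (i) gives $r(f,f)=1$, and then (iii) gives $r(1,f)=0$.

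Let $P\to P'$ be a Kummer homomorphism of sharp fs monoids, that is, an injection whose image contains all $n$-th powers for some $n\ge1$. Since $r(f^n,g^n)=r(f,g)$ by (i) and (iii), the restriction $R(P')\to R(P)$ is a homeomorphism, with inverse $r\mapsto((f,g)\mapsto r(f^n,g^n))$.
\end{para}

\begin{para}\label{top}
For a Zariski fs log scheme $S$, put
$$S_{[:]}=\{(t,r)\;|\;t\in S,\ r\in R(\Mb_{S,t})\},\qquad \pi(t,r)=t.$$
The {\it Zariski topology} of $S_{[:]}$ is generated by the sets
$$D(f,g;B)=\{(t,r)\in U_{[:]}\;|\;f_t=g_t=1\ \text{ or }\ r(f_t,g_t)\notin B\},$$
where $U\subset S$ is open, $f,g$ are sections of $\Mb_S$ on $U$, and $B\subset[0,\infty]$ is closed. (Sections of $M_S$ give the same topology, since those of $\Mb_S$ lift locally.) Taking $B=\emptyset$, we see that $\pi$ is continuous. The subspace $\pi^{-1}(t)$ is the compact space $R(\Mb_{S,t})$.
\end{para}

\begin{para}\label{site}
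Let $S$ be any fs log scheme, and let $\tau$ be $\et$ (classical \'etale) or $\ket$ (Kummer \'etale). The site $S_{[:],\tau}$ consists of the pairs $(U,V)$ with $U\in S_\tau$ Zariski and $V\subset U_{[:]}$ open. Its morphisms $(U',V')\to(U,V)$ are the morphisms $U'\to U$ in $S_\tau$ carrying $V'$ into $V$, and a family $((U_i,V_i)\to(U,V))_i$ covers if the images of the $V_i$ cover $V$.

Every object of $S_\tau$ is covered by Zariski ones. The projection $\pi$ from the topos of $S_{[:],\tau}$ to that of $S_\tau$ is given as follows: $(\pi_*G)(U)=G(U,U_{[:]})$ for Zariski $U$, and $\pi^*F$ is the sheaf associated to $(U,V)\mapsto F(U)$.
\end{para}

The main theorem is the following. It contains \cite{KNU} Theorem 2.8.

\begin{thm}\label{t:main}
Let $S$ be an fs log scheme, and let $F$ be a sheaf on one of the following sites.

$(1)$ The Zariski site of $S$, where $S$ is assumed to be Zariski.

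$(2)$ The \'etale site of $S$.

$(3)$ The Kummer \'etale site of $S$.

\noindent Then $F\isoto R\pi_*\pi^*F$. In particular, in each of the three topologies,
$$H^m(S,F)\isoto H^m(S_{[:]},\pi^*F)\qquad\text{for all } m.$$
\end{thm}

\section{Ratios on a monoid and its faces}\label{s:mon}

In this section, $P$ is a sharp fs monoid.

\begin{para}\label{facts}
We will use two facts on compact spaces.

\medskip

(A) (Vietoris--Begle.) If $q:K\to L$ is a continuous map of compact spaces with acyclic fibers, then $H^m(L,H)\isoto H^m(K,q^*H)$ for all $m$ and all sheaves $H$ on $L$. This follows from the proper base change theorem, \cite{G} II.4.17.1.

(B) On a compact space, cohomology commutes with filtered inductive limits of sheaves (\cite{G} II.4.12.1).
\end{para}

\begin{para}
Let $Q$ be a face of $P$. Then $Q$ and the image $P/Q$ of $P$ in $P^{\gp}/Q^{\gp}$ are sharp fs monoids. For $\rho\in R(P/Q)$ and for $f,g\in P$ not both in $Q$, we write $\rho(f,g)$ for the value of $\rho$ on their classes. Define a closed subset of $R(P)$ by
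$$R(P,Q)=\{r\in R(P)\;|\;r(f,g)=0\ \text{ for all } f\in Q,\ g\in P\smallsetminus Q\}.$$
\end{para}

\begin{lem}\label{l:face}
There is a continuous map $q:R(P,Q)\to R(P/Q)$ such that $q(r)(f,g)=r(f,g)$ whenever $f,g$ are not both in $Q$. Every fiber of $q$ is homeomorphic to $R(Q)$ by restriction of ratios.
\end{lem}

\begin{pf}
Let $r\in R(P,Q)$, let $a\in Q$, and let $f,g$ be not both in $Q$. Then $r(af,g)=r(f,g)$: this follows from (iii) if $g\notin Q$, and both sides are $\infty$ if $g\in Q$. By (i), the same holds in the second variable. Hence $r$ induces a ratio $q(r)$ on $P/Q$, which depends continuously on $r$.

Given $\rho\in R(P/Q)$ and $\rho'\in R(Q)$, put $r(f,g)=\rho'(f,g)$ if $f,g\in Q$, and $r(f,g)=\rho(f,g)$ otherwise. Then (i) holds, and $r(f,g)=0$ for $f\in Q$, $g\notin Q$. If all of $f,g,h$ lie in $Q$, then (ii) and (iii) come from $\rho'$. Suppose that they do not.

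Condition (ii) comes from $\rho$ unless exactly one of $f,g,h$ is outside $Q$. If this one is $g$, we are in the excluded case. If it is $h$ (resp.\ $f$), then outside the excluded case both sides are $0$ (resp.\ $\infty$). Condition (iii) comes from $\rho$ if $h\notin Q$, and both sides are $\infty$ if $h\in Q$.

So $r\in R(P,Q)$, and $q^{-1}(\rho)\to R(Q)$ is a continuous bijection of compact spaces.
\end{pf}

\begin{lem}\label{l:acyc}
$R(P)$ is acyclic.
\end{lem}

\begin{pf}
We use induction on the number of faces, and may assume $P\neq\{1\}$. Let $e$ be the product of a finite set of generators of $P$. The additive maps $N:P\to\R_{\ge0}$ with $N(e)=1$ form a non-empty compact convex set $\Delta$, which is therefore acyclic. We have a continuous map
$$\nu:R(P)\to\Delta\;;\;r\mapsto r(\,\cdot\,,e).$$
Here $r(\,\cdot\,,e)$ is finite, because its values on the generators add up to $1$.

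Fix $N\in\Delta$. Then $Q=N^{-1}(0)$ is a proper face of $P$, and $\rho(f,g)=N(f)/N(g)$ is a ratio on $P/Q$. If $\nu(r)=N$ and $f,g$ are not both in $Q$, then (i) and (ii) give $r(f,g)=r(f,e)r(e,g)=\rho(f,g)$. Thus $r\in R(P,Q)$ and $q(r)=\rho$. Conversely, these conditions give $r(f,e)=\rho(f,e)=N(f)$. Hence $\nu^{-1}(N)=q^{-1}(\rho)\cong R(Q)$ by Lemma \ref{l:face}, and this is acyclic by induction. Now apply (A) to $\nu$.
\end{pf}

\section{Base change for the Zariski topology}\label{s:bc}

\begin{thm}\label{t:bc}
Let $S$ be a Zariski fs log scheme, let $s\in S$, and let $R=\pi^{-1}(s)$. For every sheaf $G$ on $S_{[:]}$ and every $m$, restriction gives an isomorphism
$$\varinjlim_{U\ni s}H^m(U_{[:]},G)\isoto H^m(R,G|_R),$$
where $U$ runs over the open neighborhoods of $s$ in $S$.
\end{thm}

\begin{para}\label{setup}
We begin the proof with a reduction. Put $P=\Mb_{S,s}$, so that $R=R(P)$. After shrinking $S$, a chart gives a homomorphism $P\to\Gamma(S,\Mb_S)$ which induces the identity at $s$ and an isomorphism $P/Q_t\cong\Mb_{S,t}$ at each $t\in S$, where $Q_t$ is the face of elements with trivial germ at $t$. Every section of $\Mb_S$ comes locally from $P$. Hence the topology of $S_{[:]}$ is generated by the sets $U_{[:]}$ and the sets $D(f,g;B)$ with $f,g\in P$.

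For a face $Q$ of $P$, put
$$S_Q=\{t\in S\;|\;Q_t=Q\},\qquad X_Q=\pi^{-1}(S_Q)=S_Q\times R(P/Q).$$
These finitely many sets $X_Q$ partition $S_{[:]}$.

Every sheaf on $S_{[:]}$ has its Godement resolution, whose terms are flasque sheaves of the form $V\mapsto\prod_{x\in V}A_x$ for families of abelian groups $(A_x)_x$. Restriction to $R$ is exact, so it suffices to prove the theorem for these terms. Each of them is a finite direct sum over the faces $Q$. Thus we may fix $Q$ and assume that
$$G(V)=\prod_{x\in V\cap X_Q}A_x.$$
We call $V\cap X_Q$ the {\it trace} of $V$. Note that $G(V)$ depends only on the trace.

For each open $U\ni s$, define a flasque sheaf $H_U$ on $R(P/Q)$ by
$$H_U(W)=\prod_{x\in(U\cap S_Q)\times W}A_x,$$
and let $H=\varinjlim_U H_U$.
\end{para}

\begin{lem}\label{l:key}
The sheaf $G|_R$ is supported on $R(P,Q)$, and its restriction to $R(P,Q)$ is $q^*H$.
\end{lem}

\begin{pf}
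If $r\in R\smallsetminus R(P,Q)$, there are $f\in Q$ and $g\notin Q$ with $r(f,g)\ne0$. Then $D(f,g;\{0\})$ is a neighborhood of $(s,r)$. Its trace is empty, because $\rho(f,g)=\rho(1,g)=0$ for all $\rho\in R(P/Q)$. Hence $G_{(s,r)}=0$.

By a {\it box}, we mean an open set
$$V=U_{[:]}\cap D(f_1,g_1;B_1)\cap\dots\cap D(f_n,g_n;B_n)\qquad(n\geq0)$$
such that $s\in U$ and no pair $(f_i,g_i)$ lies in $Q\times Q$. Put
$$W=\{\rho\in R(P/Q)\;|\;\rho(f_i,g_i)\notin B_i\ \text{ for all } i\}.$$
Such sets $W$ form a basis of the topology of $R(P/Q)$. By the definitions of $D(f,g;B)$ and of $q$,
$$V\cap X_Q=(U\cap S_Q)\times W,\qquad V\cap R(P,Q)=q^{-1}(W).$$
So we have restriction maps
$$H_U(W)=G(V)\to\Gamma(q^{-1}(W),G|_{R(P,Q)}).$$
The intersection of two boxes is a box. Hence these maps depend only on $(U,W)$ and are compatible with shrinking $U$ and $W$. They define a homomorphism $q^*H\to G|_{R(P,Q)}$.

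At $r\in R(P,Q)$, the stalk of $q^*H$ is the inductive limit of $G(V)$ over the boxes $V$ containing $(s,r)$, and the stalk of $G$ is the limit over all open neighborhoods of $(s,r)$. Every neighborhood contains one which is the intersection of a box with finitely many sets $D(f,g;B)$ with $f,g\in Q$. These last sets contain $X_Q$, so they do not change the trace. Therefore the two limits coincide.
\end{pf}

\begin{para}
We finish the proof of Theorem \ref{t:bc}. The fibers of $q$ are acyclic by Lemmas \ref{l:face} and \ref{l:acyc}. Using Lemma \ref{l:key}, (A), and (B) in turn, we get
\begin{align*}
H^m(R,G|_R)&=H^m(R(P,Q),q^*H)\\
&=H^m(R(P/Q),H)=\varinjlim_U H^m(R(P/Q),H_U).
\end{align*}
For $m>0$, this is zero because the $H_U$ are flasque. So is $\varinjlim_UH^m(U_{[:]},G)$, because $G$ is flasque. For $m=0$, it is $\varinjlim_U G(U_{[:]})$, and the identification is the restriction map, as we see from the boxes $V=U_{[:]}$. \qed
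\end{para}

\section{Invariance of cohomologies}\label{s:inv}

We now prove Theorem \ref{t:main}. Its last assertion follows from $F\isoto R\pi_*\pi^*F$ by taking $R\Gamma(S,\cdot\,)$, so we only have to compare stalks.

\begin{para}
In case (1), Theorem \ref{t:bc} and Lemma \ref{l:acyc} give
$$(R\pi_*\pi^*F)_s=R\Gamma(R(\Mb_{S,s}),F_s)=F_s$$
for every $s\in S$, as required.
\end{para}

\begin{para}\label{points}
We treat (2) and (3) together. Let $\tau$ be $\et$ (resp.\ $\ket$), and let $\bar s\to S$ be a geometric (resp.\ log geometric) point. Recall the following basic properties of $S_\tau$ (for $\ket$, see \cite{N} Section 2 and \cite{I}).

\medskip

(a) The neighborhoods $\bar s\to U$ with $U\in S_\tau$ form a cofiltered category, and the stalks at all such $\bar s$ detect isomorphisms of sheaves.

(b) A morphism $U'\to U$ in $S_\tau$ induces Kummer homomorphisms on the stalks of $\Mb$.

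(c) If $u'\in U'$ lies over the image of $\bar s\to U$, then $\bar s\to U$ lifts to a morphism $\bar s\to U'$ with image $u'$.

\medskip

Let $I$ be the category of those neighborhoods $\bar s\to U$ for which $U$ is Zariski. They are cofinal among all neighborhoods. For $U\in I$, we denote the image of $\bar s$ by $u$. By (b) and \ref{ratio}, the transition maps between the fibers $R(\Mb_{U,u})\subset U_{[:]}$ are homeomorphisms. We identify all these fibers with their projective limit $R$, a compact space which is acyclic by Lemma \ref{l:acyc}.
\end{para}

\begin{para}\label{Phi}
For a sheaf $G$ on $S_{[:],\tau}$ and for $U\in I$, let $G_U$ be the sheaf $V\mapsto G(U,V)$ on the topological space $U_{[:]}$. Define a sheaf on $R$ by
$$\Phi(G)=\varinjlim_{U\in I}G_U|_R.$$
Its stalk at $r\in R$ is the filtered inductive limit of the groups $G(U,V)$, taken over $U\in I$ and open $V\ni(u,r)$.

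By (b) and (c), every covering of such a pair $(U,V)$ has a member which, with a suitable lifting of $\bar s$, is again such a pair. So this limit is unchanged when a presheaf is replaced by the associated sheaf. It follows that $\Phi$ is exact. It follows also, from the description of $\pi^*$ in \ref{site}, that $\Phi(\pi^*F)$ is the constant sheaf $F_{\bar s}$.
\end{para}

\begin{lem}\label{l:site}
For every sheaf $G$ on $S_{[:],\tau}$, we have $(R\pi_*G)_{\bar s}\isoto R\Gamma(R,\Phi(G))$.
\end{lem}

\begin{pf}
Restriction gives a natural map $(\pi_*G)_{\bar s}\to\Gamma(R,\Phi(G))$. Since $\Phi$ is exact, it is enough to show, for injective $G$, that this map is bijective and that $H^m(R,\Phi(G))=0$ for $m>0$.

For $V'\subset V$, the morphism $(U,V')\to(U,V)$ is a monomorphism, and hence so is the induced map of the free abelian sheaves on these objects. As $G$ is injective, $G(U,V)\to G(U,V')$ is surjective. Thus $G_U$ is flasque. By Theorem \ref{t:bc} for $U$ and $u$, we have $H^m(R,G_U|_R)=0$ for $m>0$, and
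$$\Gamma(R,G_U|_R)=\varinjlim_{U'}G(U,U'_{[:]})=\varinjlim_{U'}G(U',U'_{[:]}),$$
where $U'$ runs over the open neighborhoods of $u$ in $U$. The second equality holds because $(U',U'_{[:]})\to(U,U'_{[:]})$ is both a monomorphism and a covering.

Now take the limit over $U\in I$ and use (B). The higher cohomology of $\Phi(G)$ vanishes. Since each $U'$ belongs to $I$, we also get
$$\Gamma(R,\Phi(G))=\varinjlim_{U\in I}G(U,U_{[:]})=(\pi_*G)_{\bar s}.\qedhere$$
\end{pf}

\begin{para}
By Lemma \ref{l:site} and \ref{Phi}, the stalk of $F\to R\pi_*\pi^*F$ at $\bar s$ is the canonical map $F_{\bar s}\to R\Gamma(R,F_{\bar s})$. It is an isomorphism because $R$ is acyclic. By \ref{points} (a), this proves Theorem \ref{t:main} (2) and (3). \qed
\end{para}

\end{document}
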